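\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newcommand{\ra}{\rightarrow}
\newcommand{\wa}{\widehat}
\newcommand{\sC}{{\it C*}-}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mE}{\mathcal E}
\newcommand{\mF}{\mathcal F}
\newcommand{\mG}{\mathcal G}
\newcommand{\mJ}{\mathcal J}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mO}{\mathcal O}
\newcommand{\ers}{\mE^r,\mE^s}
\newcommand{\wE}{\wa{\mE}}
\newcommand{\wL}{\wa{\mL}}
\newcommand{\mSUE}{{{\bf SU}\mE}}
\newcommand{\mUE}{{{\bf U}\mE}}
\newcommand{\cpen}{\mA \rtimes_\rho^\mE \bN}
\newcommand{\coe}{\mO_{\mE}}
\newcommand{\cog}{\mO_G}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
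\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Crossed products by endomorphisms\\and vector bundles:\\a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vasselli associated a crossed product $\cpen$ with an endomorphism $\rho$ of a
$C(X)$-algebra $\mA$ and a vector bundle $\mE \ra X$. We prove its existence and
uniqueness by writing down a shift operator over a single point of $X$. No
auxiliary crossed product, Cuntz-Pimsner algebra or tensor product of Hilbert
modules is needed. The argument also computes the norms of the images of $\mA$ and
of the sections of $\mE$. We then give short proofs of the two principal companion
results: the invariants of the special unitary group of $\mE$ form such a crossed
product, and the spectral bundle of a group of unitaries of $\mE$ is recovered from
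its invariants.

\bigskip

\noindent {\em AMS Subj. Class.:} 46L05, 46L08, 22D35.

\noindent {\em Keywords:} endomorphism; $C(X)$-algebra; vector bundle; circle action.
\end{abstract}

\section{Introduction.}

Let $s_1, \ldots , s_d$ be isometries with orthogonal ranges. Then
$b \mapsto \sum_l s_l b s_l^*$ is an endomorphism of any \sC algebra containing
them. Stacey (\cite{Sta93}), following Cuntz and Paschke
(\cite{Cun77,Cun81,Pas80}), constructed the universal \sC algebra in which a given
endomorphism $\rho$ of $\mA$ takes this form. It is nonzero precisely when the
inductive limit
\[
\mA_\infty := \varinjlim \,
( \mA \stackrel{\rho}{\ra} \mA \stackrel{\rho}{\ra} \cdots )
\]
is nonzero.

In \cite{Vas05}, Vasselli replaced the span of the $s_l$ by the module $\wE$ of
sections of a vector bundle $\mE \ra X$. No statement of that paper is labelled as
a theorem. We take as its main theorem the first result announced in its abstract:
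the existence and uniqueness of the crossed product $\cpen$
(\cite[Prop.3.4]{Vas05}, with \cite[Lemma 3.3]{Vas05}).

The substance of that theorem is the existence of covariant representations.
Vasselli starts from Stacey's crossed product $\mA \rtimes_\rho \bN$ and proves
that it is a $C(X)$-algebra. He then applies a representation theorem of Kasparov
(\cite[\S 1.6]{Kas88}) to this algebra and to the Cuntz-Pimsner algebra $\coe$, and
tensors the two resulting Hilbert modules over $C(X)''$. We know of no later proof
for general $\mE$.

Our observation is that none of these global objects is required. An irreducible
representation of $\mA_\infty$ lives over one point $x \in X$. There $\mE$ is just
a finite-dimensional Hilbert space, and a covariant representation can be written
down by hand. The formula, a shift tensored with Cuntz isometries, is not new: it is
the one behind Cuntz's twisted tensor product and \cite[Prop.2.2]{Sta93} (see also
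\cite{KP13}), and Vasselli uses its global form. The simplification consists in
using it at one point only. The proof then rests on Schur's lemma and on the fact
that norms are attained in irreducible representations.

\bigskip

The material is arranged in the following way.

\bigskip

Section \ref{preli} fixes the notation. In Section \ref{cp} we prove the main
theorem (Thm.\ref{main}), for arbitrary $\mA$, $\rho$ and $\mE$. Taken literally,
\cite[Prop.3.4]{Vas05} can fail, when $\mA$ has no unit or $\mA_\infty$ vanishes
over an open part of $X$. Our statement covers these cases too, and it gives the
printed one whenever the printed one is true (Rem.\ref{rem_lit}).

\bigskip

Section \ref{inv} is not needed for the main theorem. There we prove that
$\mO_\mSUE$ is a crossed product of $\mO_\mUE$ (\cite[Prop.4.17]{Vas05}, which
extends \cite[Lemma 3.8]{DR87}). The original proof uses the description of the
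${\mathbb{SU}}(d)$-invariant tensors. We obtain the isomorphism from one identity
valid in any line bundle, with no invariant theory. We close with a direct proof of
the duality results \cite[Cor.4.4, Prop.4.8]{Vas05}. No result of \cite{Vas05} is
used in the paper.

\section{Keywords.}
\label{preli}

Throughout, $X$ is a compact Hausdorff space. A {\em $C(X)$-algebra} is a \sC
algebra $\mA$ with a unital morphism, not necessarily injective, from $C(X)$ to the
centre of $M(\mA)$. By a {\em module} we mean a Hilbert module $\mM$ over the
enveloping von Neumann algebra $C(X)''$; its adjointable operators form a unital
$C(X)$-algebra $L(\mM)$. A {\em $C(X)$-representation} is a $C(X)$-linear morphism
$\pi : \mA \ra L(\mM)$. It is {\em nondegenerate} if $\pi(\mA)\mM$ is total in
$\mM$.

For $x \in X$, let $e_x \in C(X)''$ be the minimal projection with
$fe_x = f(x)e_x$, $f \in C(X)$. Multiplying the scalar product by $e_x$ turns any
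Hilbert space into a module, which we say is {\em placed at} $x$. In an irreducible
representation of a $C(X)$-algebra, $C(X)$ acts by a character (Schur's lemma). So
it is a $C(X)$-representation on a Hilbert space placed at some point. Summing
irreducible representations, we see that every $C(X)$-algebra has a faithful
nondegenerate $C(X)$-representation.

We call a $C(X)$-morphism $i : \mA \ra \mB$ {\em spatially nondegenerate} if
$\nu \circ i$ is nondegenerate for some faithful $C(X)$-representation $\nu$ of
$\mB$. This follows from the usual nondegeneracy, namely that $i(\mA)\mB$ is total
in $\mB$. If $i(\mA)$ has a unit the two conditions agree, as both say that it is
the unit of $\mB$.

\bigskip

Let $\mE \ra X$ be a Hermitian vector bundle of rank $d \geq 1$, and $\wE$ the
Hilbert $C(X)$-module of its continuous sections. Fix a finite {\em frame}
$\{ \psi_l \}$, so that $\psi = \sum_l \psi_l \langle \psi_l , \psi \rangle$ for
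all $\psi \in \wE$. Taking the trace in each fibre gives
$\sum_l \langle \psi_l , \psi_l \rangle = d$.

A {\em realization} of $\wE$ in a unital $C(X)$-algebra $\mB$ is a $C(X)$-linear
map $T : \wE \ra \mB$ with $T(\psi)^* T(\varphi) = \langle \psi,\varphi \rangle 1$.
For $b \in \mB$ put
\[
\sigma_T(b) := \sum_l T(\psi_l) \, b \, T(\psi_l)^* \ , \qquad
\phi_T(b) := \frac 1d \sum_l T(\psi_l)^* \, b \, T(\psi_l) \ .
\]
Since $C(X)$ is central, the two frame identities give
\begin{equation}
\label{eq_basic}
\sigma_T(b) \, T(\psi) = T(\psi) \, b \ , \qquad
\phi_T \circ \sigma_T = {\rm id} \ .
\end{equation}
Hence $\sigma_T$ is an isometric endomorphism. It is independent of the frame, and
is called the {\em inner endomorphism induced by} $T$.

\section{Covariant Representations and the Crossed Product.}
\label{cp}

Let $\rho$ be a $C(X)$-linear endomorphism of a $C(X)$-algebra $\mA$. Write
$\kappa_n : \mA \ra \mA_\infty$, $n \geq 0$, for the canonical maps, and set
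$\kappa_{-n} := \kappa_0 \circ \rho^n$. Then
\begin{equation}
\label{eq_kappa}
\kappa_{n+1} \circ \rho = \kappa_n \ , \qquad
\| \kappa_n(a) \| = \lim_m \| \rho^m(a) \| \ , \qquad n \in \bZ \ .
\end{equation}
The rule $f \kappa_n(a) := \kappa_n(fa)$ makes $\mA_\infty$ a $C(X)$-algebra. Its
{\em support} is the closed set $Y \subseteq X$ such that $f \mA_\infty = 0$ if and
only if $f|_Y = 0$.

\begin{defn}
\label{def_cov}
A {\bf covariant representation} $(\pi,T)$ on a module $\mM$ consists of a
nondegenerate $C(X)$-representation $\pi : \mA \ra L(\mM)$ and a realization $T$ of
$\wE$ in $L(\mM)$, such that $\pi \circ \rho = \sigma_T \circ \pi$.
\end{defn}

In \cite[Def.3.2]{Vas05} these data appear as the unital extension of $\pi$ to
$M(\mA)$ and the bimodule $\wE_\pi = T(\wE)$. We have made explicit two conventions
required by the universal property stated there: $\pi$ is nondegenerate on $\mA$,
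and the identification $T$ is part of the data. Unlike \cite{Vas05}, we do not ask
$T$ to be injective. This only strengthens the universal property.

\begin{lem}
\label{lem_shift}
For every $a \in \mA$, the supremum of $\| \pi(a) \|$ over all covariant
representations $(\pi,T)$ is $\lim_m \| \rho^m(a) \|$.
\end{lem}

\begin{proof}
As $\sigma_T$ is isometric,
$\| \pi(a) \| = \| \pi(\rho^m(a)) \| \leq \| \rho^m(a) \|$ for all $m$.

For the other inequality we may assume $\kappa_0(a) \neq 0$. Choose an irreducible
representation $\tau$ of $\mA_\infty$ with
$\| \tau \kappa_0(a) \| = \| \kappa_0(a) \|$. It acts on a Hilbert space $H$ placed
at some $x \in X$. Let $H_n$ be the closed span of $\tau\kappa_n(\mA)H$, so that
$H_n \subseteq H_{n+1}$ by (\ref{eq_kappa}). On the external direct sum
$H' := \bigoplus_{n \in \bZ} H_n$, define a nondegenerate representation $\pi_0$
and an isometry $v$ by
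\[
(\pi_0(b)\xi)_n := \tau\kappa_n(b) \, \xi_n \ , \qquad (v\xi)_n := \xi_{n-1} \ .
\]
Since $\tau\kappa_{n-1}(b)$ vanishes on $H_{n-1}^\perp$, the operator
$v \pi_0(b) v^*$ acts on the $n$-th summand as
$\tau\kappa_{n-1}(b) = \tau\kappa_n(\rho(b))$. Thus
$v \pi_0(b) v^* = \pi_0(\rho(b))$.

Choose a unitary $w : \mE_x \otimes \ell^2 \ra \ell^2$, and define operators on
$\ell^2$ by $s(\psi)\eta := w(\psi_x \otimes \eta)$. They satisfy
$s(\psi)^* s(\varphi) = \langle \psi,\varphi \rangle (x) 1$ and
$\sum_l s(\psi_l) s(\psi_l)^* = 1$. On $H' \otimes \ell^2$, placed at $x$, put
\[
\pi(b) := \pi_0(b) \otimes 1 \ , \qquad T(\psi) := v \otimes s(\psi) \ .
\]
Then $T$ is a realization, and
$\sigma_T(\pi(b)) = v\pi_0(b)v^* \otimes 1 = \pi(\rho(b))$. So $(\pi,T)$ is
covariant, and the summand $n = 0$ gives $\| \pi(a) \| \geq \| \kappa_0(a) \|$.
\end{proof}

What remains is the standard construction of a universal \sC algebra.

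\begin{thm}
\label{main}
There is a unital $C(X)$-algebra $\cpen$, with maps $i$ and $j$, such that:
\begin{enumerate}
\item $i : \mA \ra \cpen$ is a spatially nondegenerate $C(X)$-morphism (hence
unital, if $\mA$ is unital);
\item $j$ is a realization of $\wE$ in $\cpen$, and
$i \circ \rho = \sigma_j \circ i$;
\item $i(\mA)$ and $j(\wE)$ generate $\cpen$;
\item each covariant representation $(\pi,T)$ determines a unique unital
$C(X)$-representation $\Pi$ of $\cpen$ with $\Pi \circ i = \pi$ and
$\Pi \circ j = T$.
\end{enumerate}
These properties determine $\cpen$ up to an isomorphism respecting $i$ and $j$.
Moreover,
\begin{equation}
\label{eq_norms}
\| i(a) \| = \lim_m \| \rho^m(a) \| \ , \qquad
\| j(\psi) \| = \sup_{x \in Y} \| \psi_x \| \ .
\end{equation}
In particular, $\cpen \neq 0$ if and only if $\mA_\infty \neq 0$, and $j$ embeds
$\wE$ if and only if $Y = X$.
\end{thm}

\begin{proof}
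Each covariant representation defines a \sC seminorm on the free $*$-algebra over
the set $\mA \sqcup \wE$. Choose one covariant representation for each seminorm so
obtained, and let $(i,j)$ be their direct sum. The sum exists because
$\| \pi(a) \| \leq \| a \|$ and $\| T(\psi) \| \leq \| \psi \|$, and it is again
covariant. Let $\mB = \cpen$ be the \sC algebra generated by $i(\mA)$ and $j(\wE)$.
It contains
\[
f1 = \frac 1d \sum_l j(\psi_l)^* j(f\psi_l) \ , \qquad f \in C(X) \ .
\]
Properties 1--3 are then clear. The seminorm of any $(\pi,T)$ is dominated by that
of $(i,j)$, which gives $\Pi$. It is unique by 3, and it is unital and
$C(X)$-linear by the formula for $f1$.

Suppose $(\mB',i',j')$ also satisfies 1--4. By 1 we may represent $\mB'$ faithfully
so that $(i',j')$ is a covariant representation. Property 4 then gives morphisms
$\mB \ra \mB'$ and $\mB' \ra \mB$ matching the generators. They are mutually
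inverse by 3.

The first formula in (\ref{eq_norms}) is Lemma \ref{lem_shift}. By nondegeneracy,
$f1 = 0$ in $\mB$ if and only if $i(f\mA) = 0$. Since
$\| i(fa) \| = \| f\kappa_n(a) \|$ for all $n$, this means $f\mA_\infty = 0$. Hence
$C(X)1 \simeq C(Y)$, and $\| j(\psi) \|^2 = \| \langle \psi,\psi \rangle 1 \|$ gives
the second formula.
\end{proof}

This completes the proof. The next two remarks only compare formulations.

\begin{rem}
\label{rem_lit}
As printed, \cite[Prop.3.4]{Vas05} asks that $j$ be injective and that $i$ be
nondegenerate in the usual sense. Thm.\ref{main} gives both when
\begin{equation}
\label{eq_lit}
Y = X \quad \mbox{and} \quad \kappa_0(\mA) \mbox{ has a unit} \ ,
\end{equation}
because $i(\mA) \simeq \kappa_0(\mA)$. This is so, for instance, if $\mA$ is
unital, $C(X) \subseteq \mA$ and $\rho$ is injective.

Conversely, the printed statement implies (\ref{eq_lit}). Let $(\mB',i',j')$ be as
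in that statement. Then $\mB'$ has the unit
$d^{-1}\sum_l j'(\psi_l)^* j'(\psi_l)$, and $(i',j')$ is covariant in any faithful
unital $C(X)$-representation. So there is a morphism $\cpen \ra \mB'$ matching the
generators. Hence $j$ is injective, and $Y = X$. Now $(i,j)$ is covariant in the
sense of \cite{Vas05}, so this morphism has an inverse. Finally, a nondegenerate
morphism into a unital algebra has the unit in its range, so $\kappa_0(\mA)$ is
unital.

Each half of (\ref{eq_lit}) may fail with $\mA_\infty \neq 0$. For the first, take
$X = \{ 0,1 \}$, $\mA = C(X)$ and $\rho(a_0,a_1) = (a_0,0)$. For the second, take
$\mA$ nonunital and $\rho = {\rm id}$.
\end{rem}

\begin{rem}
Two other conventions are also covered.

(a) Suppose one admits degenerate $\pi$ and drops property 1. The same proof gives
a unique algebra with 2--4 and the first formula in (\ref{eq_norms}). In this case
$j$ is always injective: use the pairs $(0,s)$, with $s$ as in Lemma
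\ref{lem_shift}, at all points of $X$.

(b) Suppose one wants $\wE$ to act by multipliers, as in \cite{Sta93}. Assume, as
is customary, that $\rho$ is extendible: for an approximate unit $(u_\alpha)$, the
net $\rho(u_\alpha)a$ converges for all $a \in \mA$. By (\ref{eq_basic}),
\[
j(\psi) i(a) = i(\rho(a)) j(\psi) \ , \qquad
i(u_\alpha) j(\psi)^* i(a) = j(\psi)^* i(\rho(u_\alpha)a) \ .
\]
The last net converges in norm. Its limit is $j(\psi)^* i(a)$, because
$i(u_\alpha) \ra 1$ strongly. So the closed span $\mJ$ of $i(\mA)(\cpen)$ is a
two-sided ideal, and it is essential by property 1. Thus $j(\wE) \subseteq M(\mJ)$,
and $i : \mA \ra \mJ$ is nondegenerate in the usual sense.
\end{rem}

\section{Invariant \sC algebras of a Vector Bundle.}
\label{inv}

We recall the definition of the Cuntz-Pimsner algebra $\coe$ (\cite{Pim97},
\cite[\S 3]{DPZ98}). Let $(\ers)$ be the space of bundle maps between the tensor
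powers $\mE^r$ and $\mE^s$. Then $\coe$ is the closed span of isometric copies of
these spaces, with $t$ identified with $t \otimes 1$ and with composition as
product. It carries a circle action $\gamma_z(t) = z^{s-r}t$, $t \in (\ers)$. The
inclusion of $\wE = (\mE^0,\mE)$ is a realization. We write $\sigma$ and $\phi$ for
the associated maps, so that $\sigma(t) = 1 \otimes t$.

Let $\mUE$ be the unitary group of $(\mE,\mE)$, and $\mSUE$ the subgroup of
elements with determinant $1$. Each $g \in \mUE$ defines an automorphism of $\coe$
by $\wa g(t) := g^{\otimes s} t \, (g^*)^{\otimes r}$. For a group
$G \subseteq \mUE$, let $(\ers)_G$ be the space of $G$-invariant elements of
$(\ers)$. The closed span $\cog$ of these spaces is a \sC algebra, stable under
$\gamma$ and $\sigma$. It contains $C(X)$ and the operators permuting the factors
of $\mE^r$. These operators are products of the $\sigma^n(\theta)$, where $\theta$
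is the flip of $\mE^2$.

\subsection{Line bundles and circle actions.}

The next lemma is a line bundle version of a familiar recognition principle
(compare \cite[Thm.3.1]{AEE98}). Its last step is the usual averaging argument
(\cite{Cun77,BKR93}).

\begin{lem}
\label{lem_rec}
Let $\bT$ act continuously by $C(X)$-automorphisms on a unital $C(X)$-algebra
$\mF$, with spectral subspaces $\mF^k$. Let $\mL \ra X$ be a line bundle with an
inclusion $\wL \subseteq \mF^1$ which is a realization. Let $\rho$ be the
restriction to $\mF^0$ of the induced inner endomorphism. Then
$\mF \simeq \mF^0 \rtimes_\rho^\mL \bN$.
\end{lem}

\begin{proof}
Put $\mB := \mF^0 \rtimes_\rho^\mL \bN$. Representing $\mF$ faithfully, we get from
Thm.\ref{main} a morphism $\Pi : \mB \ra \mF$ such that $\Pi \circ i$ and
$\Pi \circ j$ are the inclusions. Let $\{ R_h \}$ be a frame of $\wL$, so that
$\sum_h R_h^* R_h = 1$. If $t \in \mF^k$ with $k > 0$, then
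$t = \sum_h (tR_h^*)R_h$ and $tR_h^* \in \mF^{k-1}$. By induction and by taking
adjoints, the range of $\Pi$ contains every $\mF^k$. So $\Pi$ is onto.

Since $\mL$ has rank one,
$R \langle S,R_h \rangle = R_h \langle S,R \rangle$ for $R,S \in \wL$. Hence every
realization $T$ of $\wL$ satisfies
\[
T(R) \, b \, T(S)^* = \sum_h T(R \langle S,R_h \rangle) \, b \, T(R_h)^*
= \langle S,R \rangle \, \sigma_T(b) \ .
\]
Applying this in $\mB$ and in $\mF$ gives the first of the identities
\begin{equation}
\label{eq_red}
j(R) \, i(a) \, j(S)^* = i(RaS^*) \ , \qquad
j(R)^* \, i(a) \, j(S) = i(R^*aS) \ , \qquad a \in \mF^0 \ .
\end{equation}
The second follows from the first, because the injective map $\sigma_j$ sends both
of its sides to $\sum_h i(R_h R^* a S R_h^*)$.

For $z \in \bT$ the pair $(i,zj)$ is covariant. This gives a continuous circle
action on $\mB$, for which $\Pi$ is equivariant. Let $m$ be the average over this
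action. The words $i(a_0) c_1 i(a_1) \cdots c_n i(a_n)$, with
$c_p \in j(\wL) \cup j(\wL)^*$, are total in $\mB$, and $m$ kills those of nonzero
degree. A word of degree zero with $n > 0$ has two consecutive letters
$c_p, c_{p+1}$ of opposite type, so it can be shortened by (\ref{eq_red}).
Therefore $m(\mB) = i(\mF^0)$, on which $\Pi$ is injective. If $\Pi(b) = 0$, then
$\Pi(m(b^*b)) = 0$ by equivariance. So $m(b^*b) = 0$, and $b = 0$.
\end{proof}

\begin{ex}
For a line subbundle $\mL \subseteq \mE$, the lemma gives at once
$\coe \simeq \coe^0 \rtimes_\rho^\mL \bN$. This is \cite[Ex.3.4]{Vas05}.
\end{ex}

\subsection{The special unitary group.}

Let $\lambda\mE \subseteq \mE^d$ be the line bundle of antisymmetric tensors, and
$P \in (\mE^d,\mE^d)$ the projection onto it.

\begin{prop}
With $\rho(y) := P \otimes y$, we have
$\mO_\mSUE \simeq \mO_\mUE \rtimes_\rho^{\lambda\mE} \bN$. Moreover, $\mO_\mSUE$ is
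the smallest $\sigma$-stable \sC subalgebra of $\coe$ containing $\theta$ and
$\wa{\lambda\mE}$.
\end{prop}

\begin{proof}
The $d$-th roots of unity belong to $\mSUE$, so $(\ers)_\mSUE = 0$ unless $d$
divides $s-r$. Hence $z^d \mapsto \gamma_z$ is a well-defined circle action on
$\mF := \mO_\mSUE$. Since $g^{\otimes d}$ acts on $\lambda\mE$ as $\det g$, we have
$\wa{\lambda\mE} \subseteq \mF^1$. By averaging, $\mF^0$ is the closed span of the
spaces $(\mE^r,\mE^r)_\mSUE$.

Let $t \in (\mE^r,\mE^r)_\mSUE$, and let $u$ be a unitary of a fibre $\mE_x$. Write
$u = z \exp({\rm i}h_x)$, with $z \in \bT$ and $h_x$ selfadjoint and traceless.
Using a chart and a cutoff function, extend $h_x$ to a selfadjoint traceless
$h \in (\mE,\mE)$. Then $\exp({\rm i}h) \in \mSUE$, so $t_x$ commutes with
$u^{\otimes r}$. It follows that $\mF^0 = \mO_\mUE$. For a frame $\{ R_k \}$ of
$\wa{\lambda\mE}$ we have $\sum_k R_k y R_k^* = P \otimes y$. Lemma \ref{lem_rec}
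now gives the isomorphism.

Only the assertion on generators needs the Schur-Weyl theorem (\cite{Wey}): the
operators on $(\bC^d)^{\otimes r}$ commuting with $u^{\otimes r}$ for all unitaries
$u$ are the linear combinations of permutation operators. Select permutations whose
operators form a basis of this space, and expand each $t_x$ in it. Permutation
operators are constant in any unitary chart, so the coefficients are continuous in
$x$. Thus $\mO_\mUE$ is generated by $C(X)$ and the $\sigma^n(\theta)$. Finally,
$f = \sum_k R_k^*(fR_k)$ for $f \in C(X)$.
\end{proof}

\subsection{Duality.}

The {\em dual} $\wa G$ of a group $G \subseteq \mUE$ is the tensor category with
arrows $(\ers)_G$. The {\em spectral bundle} $\mG$ consists of the unitaries $u$ of
the fibres $\mE_x$ such that $u^{\otimes s} t_x = t_x u^{\otimes r}$ for all $r,s$
and $t \in (\ers)_G$. Let $SG \subseteq \mUE$ be the group of its continuous
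sections. Thus $g \in SG$ exactly when $\wa g$ fixes $\cog$ pointwise. Since
$G \subseteq SG$, we get $\wa G = \wa{SG}$, so $\mG$ and $\wa G$ determine each
other.

The following proof adapts the scheme of \cite[\S 3]{DR87}, as does \cite{Vas05}.
However, it works directly in $\coe$, without passing to fibres and quoting the
results for Cuntz algebras. The hypothesis $d \geq 2$ is tacit in \cite{Vas05}; it
is needed, since $\coe$ is abelian for $d = 1$.

\begin{prop}
Let $d \geq 2$, and let $G$ be a subgroup of $\mUE$. Then:
\begin{enumerate}
\item $\cog' \cap \coe = C(X)$;
\item $(\ers)_G = \{ t \in \cog : t\sigma^r(y) = \sigma^s(y)t , \ y \in \cog \}$;
\item $g \mapsto \wa g$ is an isomorphism from $SG$ onto the group of automorphisms
of $\coe$ fixing $\cog$ pointwise.
\end{enumerate}
\end{prop}

\begin{proof}
For $L = (l_1,\ldots,l_s)$ put $\psi_L := \psi_{l_1} \cdots \psi_{l_s}$. The
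products $\psi_L\psi_M^*$, with $|L| = s$ and $|M| = r$, span $(\ers)$ over $C(X)$.
So (\ref{eq_basic}) gives
\begin{equation}
\label{eq_int}
t\sigma^r(y) = \sigma^s(y)t \ , \qquad t \in (\ers) \ , \ y \in \coe \ .
\end{equation}

1. The \sC algebra $\cog' \cap \coe$ is $\gamma$-stable, so it suffices to consider
its elements $t$ of degree $k \geq 0$. Write $t = \lim_r t_r$ with
$t_r \in (\mE^r,\mE^{r+k})$.

Let $k = 0$. A cyclic permutation of $\mE^{r+1}$ conjugates $t_r$ into
$\sigma(t_r)$ and commutes with $t$, so $\sigma(t) = t$. Hence $\phi(t) = t$. The
map $\phi$ is unital and positive, so $\| t - \phi^r(t_r) \| \leq \| t - t_r \|$.
As $\phi^r(t_r) \in C(X)$, we get $t \in C(X)$.

Let $k > 0$. Then $f := tt^* \in C(X)$ by the previous case. Put
$c := \sigma^k(\theta) - \theta$. By (\ref{eq_int}) applied to $t_r$,
\[
\| fcc^* \|^{1/2} = \| \sigma^r(c) \, t \|
= \| \sigma^{r+k}(\theta) \, t - t \, \sigma^r(\theta) \|
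\leq 2 \| t - t_r \| \ra 0 \ .
\]
Since $d \geq 2$, the bundle map $c$ vanishes at no point. So $f = 0$ and $t = 0$.

2. One inclusion is (\ref{eq_int}). If $t$ lies in the right-hand side, then
$\psi_L^* t \psi_M \in \cog' \cap \coe = C(X)$ for $|L| = s$, $|M| = r$. Hence
$t = \sum_{L,M} \psi_L (\psi_L^* t \psi_M) \psi_M^* \in (\ers)$. It is
$G$-invariant because it belongs to $\cog$.

3. Let $\alpha$ fix $\cog$ pointwise, and let $\psi \in \wE$. By (\ref{eq_int}),
$\psi_l^*\alpha(\psi)$ commutes with $\cog$. So
$\alpha(\psi) = \sum_l \psi_l (\psi_l^*\alpha(\psi)) \in \wE$. The map
$\alpha|_{\wE}$ is $C(X)$-linear and preserves scalar products, so it is given by a
unique $g \in \mUE$. As $\wE$ generates $\coe$, we have $\alpha = \wa g$, and then
$g \in SG$.
\end{proof}

Since $t \otimes t' = t\sigma^r(t')$ for $t \in (\ers)$, point 2 identifies $\wa G$
with the tensor category of intertwiners between the powers of $\sigma|_{\cog}$.

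\begin{thebibliography}{99}

\bibitem{AEE98} B. Abadie, S. Eilers, R. Exel: Morita equivalence for crossed
products by Hilbert \sC bimodules, Trans. Amer. Math. Soc. {\bf 350} (1998),
3043--3054.

\bibitem{BKR93} S. Boyd, N. Keswani, I. Raeburn: Faithful representations of crossed
products by endomorphisms, Proc. Amer. Math. Soc. {\bf 118} (1993), 427--436.

\bibitem{Cun77} J. Cuntz: Simple \sC algebras generated by isometries, Comm. Math.
Phys. {\bf 57} (1977), 173--185.

\bibitem{Cun81} J. Cuntz: $K$-theory for certain \sC algebras II, J. Operator
Theory {\bf 5} (1981), 101--108.

\bibitem{DPZ98} S. Doplicher, C. Pinzari, R. Zuccante: The \sC algebra of a Hilbert
bimodule, Boll. Unione Mat. Ital. (8) {\bf 1-B} (1998), 263--281.

\bibitem{DR87} S. Doplicher, J.E. Roberts: Duals of compact Lie groups realized in
the Cuntz algebras and their actions on \sC algebras, J. Funct. Anal. {\bf 74}
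(1987), 96--120.

\bibitem{KP13} E.T.A. Kakariadis, J.R. Peters: Representations of \sC dynamical
systems implemented by Cuntz families, arXiv:1212.5733.

\bibitem{Kas88} G.G. Kasparov: Equivariant $KK$-theory and the Novikov conjecture,
Invent. Math. {\bf 91} (1988), 147--201.

\bibitem{Pas80} W.L. Paschke: The crossed product of a \sC algebra by an
endomorphism, Proc. Amer. Math. Soc. {\bf 80} (1980), 113--118.

\bibitem{Pim97} M. Pimsner: A class of \sC algebras generalizing both Cuntz-Krieger
algebras and crossed products by $\bZ$, Fields Inst. Commun. {\bf 12} (1997),
189--212.

\bibitem{Sta93} P.J. Stacey: Crossed products of \sC algebras by $*$-endomorphisms,
J. Austral. Math. Soc. Ser. A {\bf 54} (1993), 204--212.

\bibitem{Vas05} E. Vasselli: Crossed products by endomorphisms, vector bundles and
group duality, Internat. J. Math. {\bf 16} (2005), 137--171; arXiv:math/0301214,
whose numbering we follow.

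\bibitem{Wey} H. Weyl: The Classical Groups, Princeton University Press, 1939.

\end{thebibliography}

\end{document}
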